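\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\renewcommand{\r}{\rho}
\renewcommand{\t}{\theta}
\renewcommand{\u}{{\bf u}}
\renewcommand{\H}{{\bf H}}
\renewcommand{\O}{\Omega}
\newcommand{\m}{{\bf m}}
\newcommand{\w}{{\bf w}}
\newcommand{\I}{{\bf I}}
\newcommand{\bR}{{\bf R}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dl}{\delta}
\newcommand{\na}{\nabla}
\newcommand{\ov}{\overline}
\newcommand{\one}{{\bf 1}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}

\title[Full magnetohydrodynamic flows with $\gamma>9/8$]
{Global solutions to the three-dimensional full compressible
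magnetohydrodynamic equations with adiabatic exponent $\gamma>9/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study viscous, compressible, heat conducting magnetohydrodynamic
flows in a bounded three-dimensional domain, with temperature
dependent coefficients and large data. A global variational solution
is constructed for every adiabatic exponent $\gamma>9/8$, where
$\gamma>3/2$ was required before. The hypotheses on the heat
conductivity, the thermal pressure and the initial temperature are
also weakened. The proof rests on a local form of a momentum estimate
of Liu and Zhang for barotropic flows. We show that the exponent in
this estimate is optimal in the class of fields for which we prove it.
\end{abstract}

\maketitle

\section{Introduction}

Magnetohydrodynamics (MHD) describes a conducting fluid together with
the magnetic field that it carries. In stellar gases and laboratory
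plasmas, compression and heat conduction cannot be neglected, and the
transport coefficients vary with the temperature. The density $\r$, the
velocity $\u$, the temperature $\t$ and the magnetic field $\H$ then satisfy
\begin{subequations}\label{sys}
\begin{align}
&\r_t+\Dv(\r\u)=0,\label{mass}\\
&(\r\u)_t+\Dv(\r\u\otimes\u)+\na p=(\na\times\H)\times\H+\Dv\Psi,\label{mom}\\
&(\r Q(\t))_t+\Dv(\r Q(\t)\u)-\Delta K(\t)
 =\nu|\na\times\H|^2+\Psi:\na\u-\t p_\t(\r)\Dv\u,\label{heat}\\
&\H_t-\na\times(\u\times\H)=-\nu\na\times(\na\times\H),\qquad\Dv\H=0.\label{ind}
\end{align}
\end{subequations}
Here $\nu>0$ is a constant, and the pressure and the viscous stress are
\begin{gather}
p=p_e(\r)+\t p_\t(\r),\notag\\
\Psi=\mu(\t)(\na\u+\na\u^T)+\lambda(\t)\Dv\u\,\I.\label{newton}
\end{gather}
With $c_\upsilon$ the specific heat and $\kappa$ the heat conductivity, we put
$$Q(\t)=\int_0^\t c_\upsilon(z)\,dz,\qquad K(\t)=\int_0^\t\kappa(z)\,dz,\qquad
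P_e(\r)=\int_1^\r\frac{p_e(z)}{z^2}\,dz.$$
We consider \eqref{sys} in $\O_T=\O\times(0,T)$, where $\O\subset\R^3$ is a
bounded domain, with
\begin{equation}\label{ibc}
(\r,\r\u,\t,\H)|_{t=0}=(\r_0,\m_0,\t_0,\H_0),\qquad
\u=\H=0,\quad\na\t\cdot{\bf n}=0\ \text{ on }\partial\O.
\end{equation}
The total energy is
$$E(t)=\int_\O\Big(\frac12\r|\u|^2+\r P_e(\r)+\r Q(\t)+\frac12|\H|^2\Big)dx.$$

The existence theory for large data depends on the growth $p_e\sim\r^\gamma$.
For the barotropic Navier--Stokes equations, Lions \cite{Lions} obtained
weak solutions for $\gamma\ge9/5$, and Feireisl, Novotn\'y and Petzeltov\'a
\cite{FNP} for $\gamma>3/2$. Feireisl \cite{F1,F2} extended the theory to heat
conducting fluids. For MHD, Ducomet and Feireisl \cite{DF} treated a
radiative model with $\gamma=5/3$, and Hu and Wang \cite{HW2} the isentropic
model with $\gamma>3/2$. The problem \eqref{sys}, \eqref{ibc} was studied by Hu
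and Wang \cite{HW} under the conditions
\begin{equation}\label{old}
\gamma>\tfrac32,\qquad\kappa(\t)\sim1+\t^\alpha\ \text{ with }\alpha>2,\qquad
p_\t(\r)\le C(1+\r^{\gamma/3}).
\end{equation}
The first condition excludes the values $\gamma=7/5$ and $\gamma=4/3$. It is
imposed because, for $\gamma\le3/2$, the energy bounds allow the kinetic energy
to concentrate; see Hu \cite{Hu}.

This restriction was recently relaxed for barotropic Navier--Stokes flows with constant
viscosities. Hong, Peng and Zhu \cite{HPZ} reached $\gamma>4/3$ on the torus,
and indicated an extension to bounded domains. Liu and Zhang \cite{LZ} reached
$\gamma>9/8$ in $\R^3$. Both works start from the compensated integrability
of Serre \cite{Serre}. Liu and Zhang use a determinant estimate for projections
of the mass-momentum tensor to bound $\r\u$ in $L^2_tH^{-s}_x$ with $s<1$, and
they show that such a bound gives compactness. The number $9/8$ and this strategy
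are due to them. We know of no existence result with $\gamma\le3/2$ for general
large data for three-dimensional heat conducting or MHD flows.

In this paper we solve \eqref{sys}, \eqref{ibc} for $\gamma>9/8$ and $\alpha>1$,
with a larger class of thermal pressures than in \eqref{old}. There are three
difficulties. First, the stress on a no-slip boundary is not controlled, so the
momentum estimate has to be local. We prove a local version which admits an
integrable force and an arbitrary nonnegative additional pressure. Second, the
heat flux $\r Q(\t)\u$ is no longer controlled by the energy bounds. We therefore
estimate $\r|\u|$ rather than $\r\u$, and we bound the temperature with compactly
supported test functions. Third, the viscosities are variable. We handle this by
testing the momentum equation one scale at a time, which gives both the
equi-integrability of the pressure and the effective viscous flux identity.

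The natural range is $\gamma>1$, and we do not reach it. We prove instead that the
exponent in the momentum estimate is optimal. Thus the conservation laws, the
energy bound and the $L^2$ bound on the stress do not by themselves give this
estimate with $s<1$ when $\gamma<9/8$.

Section 2 contains the definition of solutions and the main results. The momentum
estimate is proved in Section 3. Approximate solutions are introduced in Section 4,
and we pass to the limit in Section 5. The optimality is proved in Section 6.

\section{Variational Formulation and Main Results}

Given a density $\r$, we set
$$\mathcal O=\O_T\ \text{ if $\mu$ and $\lambda$ are constant},\qquad
\mathcal O=\{\r>0\}\ \text{ otherwise}.$$
Double integrals are taken over $\O_T$ unless another set is shown.

\begin{Definition}\label{def}
We call $(\r,\u,\t,\H)$ a variational solution of \eqref{sys}, \eqref{ibc} if
the following hold.
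\begin{itemize}
\item $\r\ge0$, $\u,\H\in L^2(0,T;W^{1,2}_0(\O))$ and $\Dv\H=0$. The functions
$\r,\r\u,\H$ are weakly continuous on $[0,T]$ with values in $L^\gamma$,
$L^{2\gamma/(\gamma+1)}$, $L^2$, and take the initial values $\r_0,\m_0,\H_0$.
\item After extension by zero, $\r,\u$ solve \eqref{mass} in
$\mathcal D'(\R^3\times(0,T))$. Equation \eqref{mom} holds in $\mathcal D'(\O_T)$
with a tensor $\Psi\in L^2(\O_T)$ given by \eqref{newton} a.e.\ in $\mathcal O$.
Equation \eqref{ind} holds against all divergence free fields in $C_c^\infty(\O_T)$.
\item $\t\ge0$, and for all $0\le\varphi\in C_c^\infty(\O\times[0,T))$,
\begin{equation}\label{thermal}
\begin{split}
&\iint\big(\r Q(\t)\varphi_t+\r Q(\t)\u\cdot\na\varphi+K(\t)\Delta\varphi\big)
+\int_\O\r_0Q(\t_0)\varphi(\cdot,0)\\
&\qquad\le\iint\big(\t p_\t(\r)\Dv\u-\nu|\na\times\H|^2
-\one_{\mathcal O}\Psi:\na\u\big)\varphi.
\end{split}
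\end{equation}
\item $E(t)\le E_0$ for a.e.\ $t$, where $E_0$ is the energy of the initial data.
\end{itemize}
\end{Definition}

\begin{Theorem}\label{main}
Let $\O\subset\R^3$ be a bounded domain of class $C^{2+\tau}$, $\tau>0$, and let
\begin{equation}\label{exp}
\gamma>\frac98,\qquad\alpha>1,\qquad
0\le\frac\Gamma\gamma<\frac12-\frac1{3(\alpha+1)}.
\end{equation}
Suppose that $p_e,p_\t,\kappa,\mu,\lambda\in C^1[0,\infty)$, that $c_\upsilon$ is
continuous, that $\mu,\lambda$ are globally Lipschitz, and that for some $c,C>0$,
\begin{equation}\label{const}
\begin{cases}
p_e(0)=0,\quad p_e'(\r)\ge c\r^{\gamma-1},\quad p_e(\r)\le C\r^\gamma,\\
p_\t(0)=0,\quad p_\t'(\r)\ge0,\quad p_\t(\r)\le C(1+\r^\Gamma),\\
c(1+\t^\alpha)\le\kappa(\t)\le C(1+\t^\alpha),\\
c\le\mu\le C,\quad0\le\lambda\le C,\quad c\le c_\upsilon\le C.
\end{cases}
\end{equation}
Let the initial data satisfy
\begin{equation*}
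\begin{cases}
0\le\r_0\in L^\gamma(\O),\quad\r_0\not\equiv0,\qquad\t_0\ge0,\quad\r_0\t_0\in L^1(\O),\\
\m_0=0\text{ on }\{\r_0=0\},\quad|\m_0|^2/\r_0\in L^1(\O),\\
\H_0\in L^2(\O),\quad\Dv\H_0=0,\quad\H_0\cdot{\bf n}|_{\partial\O}=0.
\end{cases}
\end{equation*}
Then for every $T>0$ the problem \eqref{sys}, \eqref{ibc} has a variational
solution. The continuity equation holds in the renormalized sense, and
\begin{equation*}
\begin{cases}
\r\in C([0,T];L^1(\O)),\qquad\t p_\t(\r)\in L^2(\O_T),\\
\t\in L^{\alpha+1}(D\times(0,T)),\qquad\r Q(\t)\u\in L^1(D\times(0,T))
\end{cases}
\end{equation*}
for every compact $D\subset\O$. One may take $D=\O$ if
\begin{equation}\label{glob}
\frac1\gamma+\frac2{3(\alpha+1)}<1,
\end{equation}
in particular if $\gamma>3/2$. For each $\omega\in(0,1]$, the function
$(1+\t)^{(\alpha+1-\omega)/2}$ agrees on $\{\r>0\}$ with an element of
$L^2(0,T;W^{1,2}(\O))$.
\end{Theorem}

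\begin{Remark}
The value $\Gamma=\gamma/3$ is allowed for every $\alpha>1$. Hence the theorem
applies to the constitutive laws of \cite[Theorem 2.1]{HW} with $3/2$ replaced by
$9/8$. We also drop the assumption made there that $\t_0$ is bounded above and
away from zero. Boyle's law $p_\t=R\r$ is allowed for
$\gamma>6(\alpha+1)/(3\alpha+1)$, while \eqref{old} requires $\gamma\ge3$.
\end{Remark}

\begin{Remark}
Definition \ref{def} follows \cite[Definition 2.1]{HW}. We have added the initial
term in \eqref{thermal}, and there are two other differences.

First, if the viscosities are not constant, we assert \eqref{newton} only outside
the vacuum. In \cite{HW} it is asserted everywhere, as is the Sobolev regularity
of $\t$. This rests on the strong convergence of the temperature, which is deduced
in \cite[Section 5.4]{HW} from an identity obtained only on $\{\r>0\}$. We do not
see how to extend that argument to the vacuum, and we do not use it. We define
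$\t$ on the vacuum as in Feireisl \cite{F2}. For constant viscosities,
\eqref{newton} holds everywhere.

Second, we test \eqref{ind} with divergence free fields. With arbitrary test
fields, the conditions $\Dv\H=0$ and $\H|_{\partial\O}=0$ overdetermine the
equation. The condition $\H_0\cdot{\bf n}=0$ is forced by the weak continuity of $\H$.
\end{Remark}

The second result is the estimate behind Theorem \ref{main}. Fix a radial
$0\le\eta\in C_c^\infty(B_1)$ with $\int\eta=1$ and $\eta>0$ on $\ov{B_{1/2}}$.
Put $\eta_r(x)=r^{-3}\eta(x/r)$. Convolutions are taken in $x$. For $\gamma>1$ and
$C_0>0$, let $\mathcal S(\gamma,C_0)$ be the class of $(\r,\u,\bR,\Psi,{\bf f})$ on
$\O_T$ such that $\r\ge0$, the tensors $\bR,\Psi$ are symmetric,
$\r,\r\u\in C([0,T];L^1_{weak}(\O))$, and
\begin{gather}
\r_t+\Dv(\r\u)=0,\qquad(\r\u)_t+\Dv(\r\u\otimes\u+\bR)=\Dv\Psi+{\bf f}
\quad\text{in }\mathcal D'(\O_T),\label{S1}\\
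\bR\ge C_0^{-1}\r^\gamma\I,\qquad
\esssup_{t}\int_\O\r(1+|\u|^2)+\iint\big(\tr\bR+|\Psi|^2+|{\bf f}|\big)\le C_0.\label{S2}
\end{gather}

\begin{Theorem}\label{est}
Let $\gamma>1$ and $s_\gamma=\dfrac{11}{8\gamma+2}$.

{\rm(i)} If $s>s_\gamma$ and $0\le\chi\in C_c^\infty(\O)$, then on
$\mathcal S(\gamma,C_0)$,
\begin{equation}\label{star}
\big\|\eta_r*\big(\chi\r(1+|\u|)\big)\big\|_{L^2(\R^3\times(0,T))}\le Cr^{-s},
\qquad0<r\le1,
\end{equation}
where $C$ depends only on $\gamma,s,\chi,C_0,\O,T$.

{\rm(ii)} If $s<s_\gamma$, $\O=(0,1)^3$ and $T=1$, then there are $C_0$ and $\chi$ for
which \eqref{star} does not hold with any constant $C$, even with $\Psi=0$ and ${\bf f}=0$.
\end{Theorem}

\begin{Remark}
We have $s_\gamma<1$ exactly when $\gamma>9/8$. For barotropic flows in $\R^3$,
Liu and Zhang \cite{LZ} bound $\r\u$ in $L^2_t\dot H^{-s}_x$ for
$\max\{s_\gamma,11/12\}<s<1$. Part (i) is a local form of their estimate. The fields
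in part (ii) do not solve \eqref{sys}, and their velocities are not in $W^{1,2}$.
So part (ii) limits the method but does not disprove existence, which remains open
for $1<\gamma\le9/8$.
\end{Remark}

\section{A Priori Estimates}

We use the following case of Serre's inequality \cite[Theorem 2.3]{Serre}. If $N$ is a
smooth, compactly supported, nonnegative symmetric tensor on $\R^3$, then
\begin{equation}\label{serre}
\int_{\R^3}(\det N)^{1/2}\,dy\le C\|\Dv N\|_{L^1}^{3/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{est}\,{\rm(i)}]
Adding $\I$ to $\bR$ does not change \eqref{S1}. So we may assume $\bR\ge\I$, and
then $\r\le1+\r^\gamma\le C\tr\bR$. We may also assume $\chi\le1$. Choose
$\tilde\chi\in C_c^\infty(\O)$ with $0\le\tilde\chi\le1$ and $\tilde\chi=1$ on the
support of $\chi$.

\smallskip
{\it Step 1. Integration along lines.} For $V\in\R^3$ with $|V|\le1$, put $\w=\u-V$.
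By \eqref{S1},
\begin{equation*}
\begin{split}
(\partial_t+V\cdot\na)(\tilde\chi\r\w)&+\Dv\big(\tilde\chi(\r\w\otimes\w+\bR)\big)\\
&=\Dv(\tilde\chi\Psi)+\tilde\chi{\bf f}+(\r\w\otimes\u+\bR-\Psi)\na\tilde\chi.
\end{split}
\end{equation*}
Define
$$M(y)=\int_0^T\big[\tilde\chi(\r\w\otimes\w+\bR)\big](y+Vt,t)\,dt,\qquad
F(y)=\int_0^T[\tilde\chi\Psi](y+Vt,t)\,dt.$$
These tensors are supported in a fixed ball, and
\begin{equation}\label{divM}
\Dv M=\Dv F+g,\qquad\|M\|_{L^1}+\|g\|_{L^1}+\|F\|_{L^2}\le C.
\end{equation}
The function $g$ includes the values of $\tilde\chi\r\w$ at $t=0$ and $t=T$.

Averaging in $V$ gains half a derivative, as in the averaging lemma of \cite{GLPS}.
Indeed, $\hat F(\xi)=\int_0^Te^{itV\cdot\xi}\,\widehat{\tilde\chi\Psi}(\xi,t)\,dt$, so
Plancherel's theorem in $t$ gives
$$\int_{|V|\le1}|\hat F(\xi)|^2\,dV\le\frac C{|\xi|}\int_0^T
|\widehat{\tilde\chi\Psi}(\xi,t)|^2\,dt.$$
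We may therefore fix $V$ so that $\|F\|_{H^{1/2}}\le C$.

\smallskip
{\it Step 2. The determinant.} Let $L=\log(2/r)$. We claim that
\begin{equation}\label{det}
\int_{\R^3}\big(\det(\eta_{2r}*M)\big)^{1/2}dy\le CL^{3/2}.
\end{equation}
Let $F=\sum_{j\ge0}F_j$ be a Littlewood--Paley decomposition, so that
$\sum2^j\|F_j\|_{L^2}^2\le C$. Write $F_j=\phi_j*F_j$ with real kernels satisfying
$\|\phi_j\|_{L^1}\le C$ and $\|\na\phi_j\|_{L^1}\le C2^j$. Choose $J$ with
$2^J\sim r^{-3}$, and set
$$F'=\eta_{2r}*\sum_{j\le J}\phi_j*\big(F_j\one_{\{|F_j|>1\}}\big),\qquad
G=\eta_{2r}*F-F'.$$
Then $\|\na F'\|_{L^1}\le C\sum2^j\|F_j\|_{L^2}^2\le C$. Each $j\le J$ contributes at most
$C$ to $\|G\|_{L^\infty}$. The terms with $j>J$ together contribute at most
$Cr^{-3/2}2^{-J/2}\le C$. Hence $\|G\|_{L^\infty}\le CL$.

Let $\zeta\ge0$ be a fixed cutoff, equal to $1$ on the support of $\eta_{2r}*M$ for all
$r\le1$. The symmetric tensor
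$$N=\zeta\,\big(\eta_{2r}*M-G+\|G\|_{L^\infty}\I\big)$$
satisfies $N\ge\eta_{2r}*M$. By \eqref{divM}, $\|\Dv N\|_{L^1}\le CL$. Now \eqref{serre}
gives \eqref{det}.

\smallskip
{\it Step 3. Kinetic energy at high density.} Consider the following functions,
evaluated at $(y+Vt,t)$:
\begin{gather*}
a=\eta_r*(\chi\r),\qquad e=\eta_r*\big(\chi\r(1+|\u|)^2\big),\qquad
\tilde a=\eta_{2r}*(\tilde\chi\r),\\
q=\eta_{2r}*(\tilde\chi\r^\gamma),\qquad
k=\eta_{2r}*\big(\tilde\chi(\r|\w|^2+\tr\bR)\big).
\end{gather*}
Since $\eta_r+r|\na\eta_r|\le C\eta_{2r}$, we have $a\le C\tilde a$ and $e\le Ck$. Jensen's
inequality gives $\tilde a^\gamma\le q$, and \eqref{S2} gives $e\le Cr^{-3}$. Put
$$P(y)=\int_0^Tq\,dt,\qquad A(y)=\int_0^Tk\,dt.$$
The matrix $\eta_{2r}*M$ has trace $A$ and is at least $C_0^{-1}P\,\I$. Its determinant
is therefore at least $cP^2A$, and \eqref{det} yields
\begin{equation}\label{PA}
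\int_{\R^3}PA^{1/2}\,dy\le CL^{3/2}.
\end{equation}

For fixed $y$, the continuity equation gives
$$\partial_ta=-\Dv\big(\eta_r*(\chi\r\w)\big)+\eta_r*(\r\u\cdot\na\chi).$$
By the Cauchy--Schwarz inequality,
$$a+|\partial_ta|\le Cr^{-1}\eta_{2r}*\big(\tilde\chi\r(1+|\w|)\big)
\le Cr^{-1}(\tilde ak)^{1/2}.$$
Hence $a^{(\gamma+1)/2}+|\partial_ta^{(\gamma+1)/2}|\le Cr^{-1}(qk)^{1/2}$. Integrating in
$t$, we get
\begin{equation}\label{sup}
\sup_ta(y,t)^{\gamma+1}\le Cr^{-2}P(y)A(y).
\end{equation}

For $\Lambda>0$ let $e_\Lambda(y)=\int_0^Te\,\one_{\{a\ge\Lambda\}}\,dt$. Then
$e_\Lambda\le CA$ and $e_\Lambda\le Cr^{-3}\Lambda^{-\gamma}P$. If $e_\Lambda(y)>0$, then
also $1\le Cr^{-2}\Lambda^{-\gamma-1}PA$ by \eqref{sup}. We multiply these three
inequalities, raised to the powers $\frac14,\frac34,\frac14$, and obtain
$$e_\Lambda\le Cr^{-11/4}\Lambda^{-\gamma-1/4}PA^{1/2}.$$
By \eqref{PA},
\begin{equation}\label{tail}
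\iint_{\{a\ge\Lambda\}}e\,dydt\le CL^{3/2}r^{-11/4}\Lambda^{-\gamma-1/4}.
\end{equation}

\smallskip
{\it Step 4. Summation.} The square of the left-hand side of \eqref{star} is at most
$\int_0^T\!\int ae\,dydt$. Let $\Lambda_0=r^{-11/(4\gamma+1)}$. The set $\{a<\Lambda_0\}$
contributes at most $C\Lambda_0$. By \eqref{tail}, the set
$\{2^j\Lambda_0\le a<2^{j+1}\Lambda_0\}$ contributes at most
$CL^{3/2}2^{j(3/4-\gamma)}\Lambda_0$. The sum over $j\ge0$ is at most
$CL^{3/2}r^{-2s_\gamma}$, and \eqref{star} follows.
\end{proof}

We shall use \eqref{star} through the next lemma.

\begin{Lemma}\label{pair}
Let $n\ge0$ satisfy $\|\eta_r*(\chi n)\|_{L^2}\le C_\chi r^{-s}$ for all
$0\le\chi\in C_c^\infty(\O)$ and $r\le1$, where $s<1$. Put $\sigma=1-s$. For
$v\in L^2(0,T;W^{1,2}(\O))$ define
$$\mathcal I_r[v](x,t)=r^{-3}\int_{B_r(x)}\big(|v(x,t)-v(y,t)|+r|\na v(y,t)|\big)dy.$$
Then, for compact $D\subset\O$ and small $r$,
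$$\int_0^T\!\!\!\int_Dn\,\mathcal I_r[v]\le Cr^\sigma\|\na v\|_{L^2(\O_T)},\qquad
\int_0^T\!\!\!\int_Dn|v|\le C\|v\|_{L^2(0,T;W^{1,2})}.$$
\end{Lemma}

\begin{proof}
With $r_j=2^{1-j}r$, the usual potential estimate gives, a.e.,
$$\mathcal I_r[v](x)\le C\int_{B_r(x)}\frac{|\na v(y)|}{|x-y|^2}\,dy
\le C\sum_{j\ge0}r_j\,\big(\eta_{r_j}*|\na v|\big)(x).$$
Take $\chi=1$ on $D$. The first integral in the lemma is at most
$C\sum r_j\|\eta_{r_j}*(\chi n)\|_{L^2}\|\na v\|_{L^2}$, and $\sum r_j^{1-s}\le Cr^\sigma$.
For the second, fix $r$ and use $|v|\le C\mathcal I_r[v]+\eta_r*|v|$.
\end{proof}

\section{The Approximation Scheme and Approximate Solutions}

We take the approximate solutions from \cite{HW}. To apply the result stated there,
we first modify $p_e$ and $\kappa$. For $0<\dl<\frac12$, let $\alpha'=\max\{\alpha,3\}$ and
$$\kappa_\dl=\kappa+\dl\t^{\alpha'},\qquad
p_{e,\dl}(\r)=\int_0^\r p_e'(z)\varpi_\dl(z)\,dz,\qquad
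\varpi_\dl(z)=\min\{1,z/\dl\}^\gamma\max\{1,\dl z\}^\gamma.$$
The weight $\varpi_\dl$ is nondecreasing and $\varpi_\dl(z/2)\ge4^{-\gamma}\varpi_\dl(z)$.
Thus $p_{e,\dl}(\r)$ is comparable to $\r^\gamma\varpi_\dl(\r)$, uniformly in $\dl$. Define
$P_{e,\dl}$ from $p_{e,\dl}$ as $P_e$ is defined from $p_e$. Then
\begin{equation}\label{pe}
\begin{gathered}
\r^\gamma\le C\big(1+p_{e,\dl}(\r)\big)\le C'\big(C'+\r P_{e,\dl}(\r)\big),\qquad
\r P_{e,\dl}(\r)\ge\r P_e(\r)-p_e(\dl)(1+\r),\\
|p_{e,\dl}-p_e|\le p_e(\dl),\qquad|\r P_{e,\dl}-\r P_e|\le p_e(\dl)(1+\r)
\quad\text{on }[0,1/\dl].
\end{gathered}
\end{equation}
For fixed $\dl$, the weight $\varpi_\dl$ is comparable to $z^\gamma$. So
$p_{e,\dl},p_\t,\kappa_\dl$ satisfy the hypotheses of \cite[Theorem 2.1]{HW}, with the
exponents $2\gamma>3/2$ and $\alpha'>2$ in place of $\gamma$ and $\alpha$.

Fix a large $\beta$, depending only on these exponents. Choose smooth $\r_{0,\dl}$ with
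$\dl\le\r_{0,\dl}\le\dl^{-1/(2\beta)}$ and $\r_{0,\dl}\to\r_0$ in $L^\gamma$. Put
$\m_{0,\dl}=(\r_{0,\dl}/\r_0)^{1/2}\m_0$, understood as $0$ where $\r_0=0$. Choose smooth
positive $\t_{0,\dl}$ with $\t_{0,\dl}\to\t_0$ a.e.\ on $\{\r_0>0\}$ and
$(\r_{0,\dl}+\dl)Q(\t_{0,\dl})\to\r_0Q(\t_0)$ in $L^1$. This is possible by a diagonal
argument. For $\omega\in(0,1]$ we write
$$h(\t)=(1+\t)^{-\omega},\qquad Q_h(\t)=\int_0^\t c_\upsilon h,\qquad
K_h(\t)=\int_0^\t\kappa h,\qquad K_{\dl,h}(\t)=\int_0^\t\kappa_\dl h.$$

The following is \cite[Proposition 4.2]{HW}, which adapts the construction of
\cite{F1,F2} to MHD. It concerns a fixed $\dl>0$, and it is the only existence result
that we use.

\begin{Proposition}\label{approx}
For each $\dl$ there is $(\r,\u,\t,\H)=(\r_\dl,\u_\dl,\t_\dl,\H_\dl)$ with the following
properties.
\begin{itemize}
\item $0\le\r\in C([0,T];L^\beta_{weak})$, $\u,\H\in L^2(0,T;W_0^{1,2})$, $\Dv\H=0$, and
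$\r\u$, $\H$ are weakly continuous in time. The initial values are
$\r_{0,\dl},\m_{0,\dl},\H_0$. Moreover $0\le\t\in L^{\alpha'+1}(\O_T)$ and
$(1+\t)^{(\alpha'+1-\omega)/2}\in L^2(0,T;W^{1,2})$ for $\omega\in(0,1]$.
\item Equations \eqref{mass}, \eqref{mom}, \eqref{ind} hold as in Definition \ref{def}, and
\eqref{mass} also holds in the renormalized sense. The stress $\Psi_\dl$ is given by
\eqref{newton} everywhere, and the pressure is
$$\Pi_\dl=p_{e,\dl}(\r)+\dl\r^\beta+\t p_\t(\r).$$
\item For a.e.\ $t$, we have
$E_\dl(t)+\dl\int_0^t\!\int_\O\t^{\alpha'+1}\le E_{\dl,0}$, where
$$E_\dl=\int_\O\Big(\frac12\r|\u|^2+\frac12|\H|^2+\r P_{e,\dl}(\r)
+\frac{\dl\r^\beta}{\beta-1}+(\r+\dl)Q(\t)\Big)dx$$
and $E_{\dl,0}$ is the value of this expression on the initial data.
\item Let $\mathcal D_\dl=\Psi_\dl:\na\u+\nu|\na\times\H|^2$. For $\omega\in(0,1]$ and
$0\le\varphi\in C^2(\ov{\O_T})$ with $\varphi(\cdot,T)=0$ and
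$\na\varphi\cdot{\bf n}|_{\partial\O}=0$,
\begin{equation}\label{ren}
\begin{split}
&\iint\big((\r+\dl)Q_h\varphi_t+\r Q_h\u\cdot\na\varphi+K_{\dl,h}\Delta\varphi\big)
+\int_\O(\r_{0,\dl}+\dl)Q_h(\t_{0,\dl})\varphi(\cdot,0)\\
&\le\iint\big(\dl h\t^{\alpha'+1}+h\t p_\t(\r)\Dv\u-(1-\dl)h\mathcal D_\dl
+h'\kappa_\dl|\na\t|^2\big)\varphi.
\end{split}
\end{equation}
\end{itemize}
\end{Proposition}

By \eqref{pe} and the choice of the data, $E_{\dl,0}\to E_0$ as $\dl\to0$.

\section{The Limit of Vanishing Artificial Pressure}

We now prove Theorem \ref{main}. All constants are independent of $\dl$, and we pass
to subsequences without notice. A bar denotes a weak limit as $\dl\to0$.

\subsection{Energy estimates}

The energy inequality and \eqref{pe} give
\begin{equation}\label{en}
\begin{split}
\esssup_t\int_\O\big(\r_\dl^\gamma+p_{e,\dl}(\r_\dl)+\dl\r_\dl^\beta+\r_\dl|\u_\dl|^2
+|\H_\dl|^2&+(\r_\dl+\dl)\t_\dl\big)\\
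&+\dl\iint\t_\dl^{\alpha'+1}\le C.
\end{split}
\end{equation}
The mass is conserved and tends to $\int\r_0>0$, and $\r_\dl$ is bounded in $L^\gamma$.
So there are $d,c_0>0$ and a compact set $D_0\subset\O$ such that
\begin{equation}\label{dense}
|\{x\in D_0:\r_\dl(x,t)\ge2d\}|\ge c_0\quad\text{for all $t$ and small $\dl$}.
\end{equation}
By \eqref{en}, $\t_\dl\le C$ on a subset of measure at least $c_0/2$. The
Sobolev--Poincar\'e inequality therefore gives, for a.e.\ $t$,
\begin{equation}\label{poin}
\|w_\omega\|_{L^6(\O)}\le C\big(1+\|\na w_\omega\|_{L^2(\O)}\big),\qquad
w_\omega:=(1+\t_\dl)^{(\alpha+1-\omega)/2}.
\end{equation}

In \eqref{ren} take $\varphi=\psi(t)$ nonincreasing with $\psi(0)=1$, and let $\psi$
increase to $1$ on $[0,T)$. Since $|\Dv\u_\dl|^2\le C\Psi_\dl:\na\u_\dl$ and $h\le1$,
Young's inequality yields
\begin{equation}\label{diss}
\iint h(\t_\dl)\mathcal D_\dl+\omega\iint|\na w_\omega|^2
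\le C+C\iint\t_\dl^2p_\t(\r_\dl)^2,
\end{equation}
with $C$ independent of $\omega$. By \eqref{exp} we can fix $\omega_0>0$ so small that
$$\alpha_0:=\alpha+1-\omega_0>2,\qquad\frac\Gamma\gamma+\frac1{3\alpha_0}<\frac12.$$
H\"older's inequality, \eqref{en} and \eqref{poin} then give, for some $q>2$,
$$\|\t_\dl p_\t(\r_\dl)\|_{L^q(\O)}\le C\|1+\t_\dl\|_{L^{3\alpha_0}(\O)}
\le C\big(1+\|\na w_{\omega_0}\|_{L^2(\O)}\big)^{2/\alpha_0}.$$
As $4/\alpha_0<2$, the right-hand side of \eqref{diss} with $\omega=\omega_0$ can be
absorbed. Decreasing $q>2$ if necessary, we find that
\begin{equation}\label{tp}
\t_\dl p_\t(\r_\dl)\ \text{ is bounded in }L^q(\O_T).
\end{equation}
Now \eqref{diss} bounds $w_\omega$ for each $\omega$, and letting $\omega\to0$ in it bounds
$\iint\mathcal D_\dl$. Since $\alpha_0>2$, we also have
$|\na\t_\dl|\le|\na w_{\omega_0}|$. Hence
\begin{equation}\label{H1}
\u_\dl,\ \H_\dl,\ \t_\dl,\ w_\omega\ \text{ are bounded in }L^2(0,T;W^{1,2}(\O)),
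\end{equation}
where the last bound depends on $\omega\in(0,1]$.

It follows that $(\r_\dl,\u_\dl)$ belongs to a fixed class $\mathcal S(\gamma,C_0)$, with
$$\bR=(1+\Pi_\dl)\I,\qquad\Psi=\Psi_\dl,\qquad{\bf f}=(\na\times\H_\dl)\times\H_\dl.$$
Since $\gamma>9/8$, we can fix $s\in(s_\gamma,1)$. By Theorem \ref{est}\,(i),
\begin{equation}\label{key}
\text{Lemma \ref{pair} applies to }n=\r_\dl(1+|\u_\dl|),\text{ uniformly in }\dl.
\end{equation}
In particular, $\r_\dl\t_\dl|\u_\dl|$ is bounded in $L^1(D\times(0,T))$ for compact $D\subset\O$.

\subsection{Temperature estimates}

We show that, for every compact $D\subset\O$,
\begin{equation}\label{Kb}
\int_0^T\!\!\!\int_D\t_\dl^{\alpha+1}\le C_D.
\end{equation}
The argument localizes that of \cite{F2} and \cite[Section 5.2]{HW}. On the set where
$\r_\dl>d$, H\"older's inequality gives
$$\int_{\{\r_\dl>d\}}(1+\t_\dl)^{\alpha+1}dx\le\|w_{2/3}\|_{L^6}^2
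\Big(\int_{\{\r_\dl>d\}}(1+\t_\dl)\,dx\Big)^{2/3}\le C\|w_{2/3}\|_{L^6}^2.$$
With \eqref{en} and \eqref{H1}, this yields
\begin{equation}\label{Kd}
\iint_{\{\r_\dl>d\}}K_{\dl,h}(\t_\dl)\le C\quad\text{uniformly in }\omega.
\end{equation}

Let $b$ be smooth with $0\le b\le1$, $b=0$ on $[0,d]$ and $b=1$ on $[2d,\infty)$. For each
$t$, solve
$$-\Delta G=b(\r_\dl)-\varepsilon\ \text{ in }\O,\qquad G|_{\partial\O}=0.$$
The Green function of $\O$ has a positive lower bound on $D\times D_0$. By \eqref{dense},
we can fix $\varepsilon,c_1>0$ such that $G\ge2c_1$ on $D$ for all $t$ and $\dl$. Also
$|\na G|\le C$, so the set $\{G\ge c_1\}$ lies in a fixed compact subset of $\O$. The
renormalized continuity equation gives
$$-\Delta G_t=-\Dv\big(b(\r_\dl)\u_\dl\big)+\big(b(\r_\dl)-\r_\dl b'(\r_\dl)\big)\Dv\u_\dl.$$
Since $W^{1,6}$ and $W^{2,2}$ embed in $L^\infty$, the derivative $G_t$ is bounded in
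$L^2(0,T;L^\infty(\O))$.

The function $\Phi=(G-c_1)_+^3$ has compact support and bounded Laplacian, and
$$\Delta\Phi\ge3(G-c_1)_+^2\big(\varepsilon-b(\r_\dl)\big)
\ge c\one_D-C\one_{\{\r_\dl>d\}}.$$
Take $\varphi=\psi(t)\Phi$ in \eqref{ren}, where $\psi\in C_c^\infty(0,T)$, $0\le\psi\le1$
and $\int|\psi'|\le2$. This choice is admissible by mollification. The last two terms on
the right of \eqref{ren} are nonpositive. All the others, except the one containing
$K_{\dl,h}$, are bounded uniformly in $\omega$ and $\psi$ by \eqref{en}, \eqref{tp},
\eqref{H1} and \eqref{key}. Using \eqref{Kd}, we get
$\int_0^T\!\int_D\psi K_{\dl,h}(\t_\dl)\le C$. Letting $\psi\to1$ and $\omega\to0$ proves
\eqref{Kb}.

Suppose now that \eqref{glob} holds. Then \eqref{en} and \eqref{H1}, with $\omega$ small,
bound $\r_\dl\t_\dl^2$ in $L^1(\O_T)$. Hence $\r_\dl\t_\dl|\u_\dl|$ is bounded in
$L^1(\O_T)$ as well. Choose $\zeta\in C_c^\infty(\O)$ with mean value $1$, and a solution
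$\Phi\ge0$ of $\Delta\Phi=1-\zeta$, $\na\Phi\cdot{\bf n}=0$. Testing \eqref{ren} with
$\psi\Phi$, and using the bound just proved on the support of $\zeta$, we obtain
\eqref{Kb} with $D=\O$.

\subsection{Refined pressure estimates}

Following \cite{LZ}, we use the fractional gain in the momentum to control the inertial
terms. Denote the effective viscous flux by
$$\mathcal F_\dl=\Pi_\dl-\big(2\mu(\t_\dl)+\lambda(\t_\dl)\big)\Dv\u_\dl.$$

\begin{Lemma}\label{flux}
Let $\zeta\in C_c^\infty(\O_T)$. Let $b\in C^1[0,\infty)$ be constant for large $z$ and
satisfy $|b(z)|+|zb'(z)|\le1$. Then, for small $r$,
$$\Big|\iint\zeta\,\mathcal F_\dl\,\big(b(\r_\dl)-\eta_r*b(\r_\dl)\big)\Big|\le Cr^\sigma,$$
where $C$ is independent of $b$, $r$ and $\dl$.
\end{Lemma}

\begin{proof}
We omit the index $\dl$. Let $Z_r=\na\Delta^{-1}(\eta_{r/2}-\eta_r)$. The function
$\eta_{r/2}-\eta_r$ is radial and has integral zero. So $Z_r(x)=r^{-2}Z_1(x/r)$ with
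$Z_1\in C_c^\infty(B_1)$. The field $\phi=Z_r*b(\r)$ is smooth in $x$, its gradient is
symmetric, and
$$|\phi|\le Cr,\qquad\Dv\phi=(\eta_{r/2}-\eta_r)*b(\r).$$
The renormalized continuity equation gives
\begin{equation*}
\begin{split}
(\phi_t+\u\cdot\na\phi)(x)={}&\int\big((\u(x)-\u(y))\cdot\na\big)Z_r(x-y)\,b(\r(y))\,dy\\
&+Z_r*\big((b(\r)-\r b'(\r))\Dv\u\big)(x).
\end{split}
\end{equation*}
Hence $|\phi_t+\u\cdot\na\phi|\le C\mathcal I_r[\u]$. Also $\phi_t\in L^2_tL^\infty_x$, so
$\zeta\phi$ is an admissible test function in the momentum equation. The Lorentz force
and the terms containing derivatives of $\zeta$ are $O(r)$. By \eqref{key},
$$\iint\zeta\big(\Pi\Dv\phi-\Psi:\na\phi\big)
=-\iint\zeta\r\u\cdot(\phi_t+\u\cdot\na\phi)+O(r)=O(r^\sigma).$$

Next, $\Psi:\na\phi=2\mu\,\partial_ju_i\,\partial_i\phi_j+\lambda\Dv\u\Dv\phi$, with summation
over repeated indices. Integrating by parts twice,
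$$\iint\zeta\mu\big(\partial_ju_i\,\partial_i\phi_j-\Dv\u\Dv\phi\big)
=\iint\big(\partial_j(\zeta\mu)\Dv\u-\partial_i(\zeta\mu)\,\partial_ju_i\big)\phi_j.$$
This is $O(r)$, because $\mu$ is Lipschitz and $\na\t,\na\u$ are bounded in $L^2$. Therefore
$$\iint\zeta\,\mathcal F\,\big((\eta_{r/2}-\eta_r)*b(\r)\big)=O(r^\sigma).$$
Sum this over the scales $r,r/2,r/4,\dots$. Since $\eta_{2^{-j}r}*b(\r)\to b(\r)$ boundedly
a.e., the lemma follows.
\end{proof}

Take $\zeta\ge0$ and $b(z)=b_0(z/\Lambda)$, where $b_0\ge0$ vanishes on $[0,\frac12]$ and is a
positive constant on $[1,\infty)$. By \eqref{en},
$|\{\r_\dl(t)>\Lambda/2\}|\le C\Lambda^{-\gamma}$. So Lemma \ref{flux} gives
$$\iint_{\{\r_\dl>\Lambda\}}\zeta\,\Pi_\dl
\le C\big(r^\sigma+r^{-3}\Lambda^{-\gamma}+\Lambda^{-\gamma/2}\big).$$
With $r=\Lambda^{-\gamma/4}$, the right-hand side tends to $0$ as $\Lambda\to\infty$. On
$\{\r_\dl\le\Lambda\}$ we use \eqref{pe} and \eqref{tp}. We conclude that
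\begin{equation}\label{equi}
\Pi_\dl\text{ is locally equi-integrable in }\O_T,\qquad
\Pi_\dl-p(\r_\dl,\t_\dl)\to0\ \text{ in }L^1_{loc}(\O_T).
\end{equation}

\subsection{Strong convergence of the temperature outside the vacuum}

We first identify the convective terms. Let $\m_\dl=\r_\dl\u_\dl$. The equations and the
bounds above give
\begin{gather*}
\r_\dl\to\r\ \text{ in }C([0,T];L^\gamma_{weak}),\qquad
\m_\dl\to\m\ \text{ in }C([0,T];L^{2\gamma/(\gamma+1)}_{weak}),\\
\H_\dl\to\H\ \text{ in }C([0,T];L^2_{weak}),\qquad
(\u_\dl,\H_\dl,\t_\dl)\rightharpoonup(\u,\H,\ov\t)\ \text{ in }L^2(0,T;W^{1,2}).
\end{gather*}
The limits $\r,\m,\H$ take the required initial values. It follows that $\H_\dl\to\H$ in
$L^2(\O_T)$. So we may pass to the limit in the Lorentz force and in \eqref{ind}.

By weak lower semicontinuity, Lemma \ref{pair} also applies to $n=\r+|\m|$. We claim that
\begin{equation}\label{prod}
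v_\dl\rightharpoonup v\text{ in }L^2(0,T;W^{1,2})\quad\Longrightarrow\quad
\r_\dl v_\dl\to\r v,\quad\m_\dl v_\dl\to\m v,
\end{equation}
when tested with any $\varphi\in C_c^\infty(\O\times[0,T])$. Indeed,
$|v_\dl-\eta_r*v_\dl|\le C\mathcal I_r[v_\dl]$, so
$$\iint\varphi\,\m_\dl v_\dl=\iint\big(\eta_r*(\varphi\m_\dl)\big)v_\dl+O(r^\sigma).$$
The same identity holds for $\m$ and $v$. For fixed $r$, the functions
$\eta_r*(\varphi\m_\dl)$ converge strongly in $L^2$. Let $\dl\to0$ and then $r\to0$. The
proof for $\r_\dl$ is the same. Taking $v_\dl=\u_\dl$, we get
\begin{equation}\label{conv}
\m=\r\u,\qquad\r_\dl\u_\dl\otimes\u_\dl\to\r\u\otimes\u\ \text{ in }\mathcal D'(\O_T).
\end{equation}
In particular, $\r,\u$ solve \eqref{mass} in $\mathcal D'(\R^3\times(0,T))$.

Now take $\omega=1$ and put $z_\dl=(\r_\dl+\dl)Q_h(\t_\dl)$. By \eqref{prod},
$z_\dl\to z:=\r\,\ov{Q_h(\t)}$ in $\mathcal D'(\O_T)$. Let $0\le\varphi\in C_c^\infty(\O)$. The
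function $t\mapsto\int z_\dl\varphi\,dx$ is bounded. By \eqref{ren}, its derivative is
bounded below by a function that is bounded in $L^1(0,T)$. So it is bounded in $BV(0,T)$
and converges in $L^2(0,T)$. Consequently
$$\eta_r*(\varphi z_\dl)\to\eta_r*(\varphi z)\quad\text{in $L^2$, for fixed }r.$$

Let $g(\t)=\t/(1+\t)$ and $v_\dl=g(\t_\dl)$. Since $0\le v_\dl\le1$ and
$Q_h(\t)\le C\log(1+\t)$, splitting at $\t_\dl=\Lambda$ gives
$$\iint\varphi z_\dl|v_\dl-\eta_r*v_\dl|\le C_\Lambda r^\sigma
+C\Lambda^{-1}\log(1+\Lambda).$$
Here we used \eqref{key} and \eqref{en}. Letting $\dl\to0$, $r\to0$ and $\Lambda\to\infty$, we
find that $z_\dl v_\dl\to z\,\ov{g(\t)}$ in $\mathcal D'(\O_T)$. On the other hand, the
function $Q_hg$ is Lipschitz, so \eqref{prod} gives $z_\dl v_\dl\to\r\,\ov{Q_h(\t)g(\t)}$. Thus
$$\ov{Q_h(\t)g(\t)}=\ov{Q_h(\t)}\;\ov{g(\t)}\quad\text{a.e.\ on }\{\r>0\}.$$
Both $Q_h$ and $g$ are strictly increasing. So the Young measure of $\t_\dl$ is a Dirac mass
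a.e.\ on this set, that is,
\begin{equation}\label{theta}
\t_\dl\to\ov\t\quad\text{in measure on }\{\r>0\}.
\end{equation}
It follows that the weak $L^2$ limit $\Psi$ of $\Psi_\dl$ is given on $\mathcal O$ by
\eqref{newton}, with $\ov\t$ in place of $\t$.

\subsection{Strong convergence of the density}

We follow the method of Lions \cite{Lions} and Feireisl \cite{FNP,F2}. Let $T_1$ be smooth
and concave, with $T_1(z)=z$ on $[0,1]$ and $T_1=2$ on $[3,\infty)$. Put
$T_k(z)=kT_1(z/k)$, and write $\ov{T_k}$ for $\ov{T_k(\r)}$.

By the renormalized continuity equation, $T_k(\r_\dl)\to\ov{T_k}$ in $C([0,T];L^2_{weak})$.
Hence $\eta_r*T_k(\r_\dl)$ converges uniformly for fixed $r$, and
$T_k(\r_\dl)\u_\dl\rightharpoonup\ov{T_k}\,\u$. Apply Lemma \ref{flux} to a multiple of $T_k$,
and let $\dl\to0$ and then $r\to0$. By \eqref{equi}, we obtain
\begin{equation}\label{eff}
\ov{\mathcal F\,T_k(\r)}=\ov{\mathcal F}\;\ov{T_k}\quad\text{a.e.\ in }\O_T.
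\end{equation}

Put $X_k=\ov{T_k(\r)\Dv\u}-\ov{T_k}\Dv\u$, and let $Y_k$ be the weak limit of
$|T_k(\r_\dl)-T_k(\r)|^{\gamma+1}$. On $\{\r=0\}$ we have $\r_\dl\to0$ in $L^1$, so
$X_k=Y_k=0$ there. On $\{\r>0\}$, \eqref{theta} and \eqref{eff} give
\begin{equation*}
\begin{split}
(2\mu+\lambda)(\ov\t)\,X_k&=\ov{p_eT_k}-\ov{p_e}\,\ov{T_k}
+\ov\t\,\big(\ov{p_\t T_k}-\ov{p_\t}\,\ov{T_k}\big)\\
&\ge\frac c\gamma\big(\ov{\r^\gamma T_k}-\ov{\r^\gamma}\,\ov{T_k}\big),
\end{split}
\end{equation*}
because $p_\t$ and $p_e-c\r^\gamma/\gamma$ are nondecreasing. The last bracket is the weak
limit of $(\r_\dl^\gamma-\r^\gamma)(T_k(\r_\dl)-T_k(\r))$ plus the term
$(\ov{\r^\gamma}-\r^\gamma)(T_k(\r)-\ov{T_k})$, which is nonnegative by convexity. So it is
at least $Y_k$. Thus $X_k\ge c'Y_k\ge0$ a.e.\ in $\O_T$. Moreover,
$$\iint X_k=\lim_{\dl\to0}\iint\big(T_k(\r_\dl)-\ov{T_k}\big)\Dv\u_\dl
\le C\Big(\iint Y_k\Big)^{1/(\gamma+1)}.$$
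Therefore
\begin{equation}\label{osc}
\limsup_{\dl\to0}\|T_k(\r_\dl)-T_k(\r)\|_{L^{\gamma+1}(\O_T)}\le C\quad\text{uniformly in }k.
\end{equation}

Extend $(\r_\dl,\u_\dl)$ by $(\r_{0,\dl},0)$ for $t<0$, and by zero outside $\O$. Then
$$\partial_t\ov{T_k}+\Dv(\ov{T_k}\,\u)=g_k:=\ov{(T_k(\r)-\r T_k'(\r))\Dv\u}\in L^2.$$
Let $b\in C^1[0,\infty)$ with $b'=0$ on $[\Lambda,\infty)$. By \cite{DL},
$$\partial_tb(\ov{T_k})+\Dv\big(b(\ov{T_k})\u\big)
+\big(\ov{T_k}\,b'(\ov{T_k})-b(\ov{T_k})\big)\Dv\u=b'(\ov{T_k})g_k.$$
The function $T_k(\r_\dl)-\r_\dl T_k'(\r_\dl)$ lies between $0$ and
$T_k(\r_\dl)\one_{\{\r_\dl\ge k\}}$. Its $L^1$ norm is at most $Ck^{1-\gamma}$. By \eqref{osc},
its $L^{\gamma+1}$ norm on $\{\ov{T_k}\le\Lambda\}$ is at most $C(1+\Lambda)$ as $\dl\to0$.
Since $\gamma+1>2$, interpolation shows that $b'(\ov{T_k})g_k\to0$ in $L^1$ as $k\to\infty$.
Also $\ov{T_k}\to\r$ in $L^1$. Hence $\r$ is a renormalized solution with initial value
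$\r_0$. The regularization argument of \cite{DL} gives $T_k(\r)\in C([0,T];L^2)$. As
$T_k(\r)\to\r$ in $L^\infty(0,T;L^1)$, we get $\r\in C([0,T];L^1)$.

Let $L_k(z)=z\int_1^zT_k(y)y^{-2}dy$. This function is affine for large $z$, and
$zL_k'-L_k=T_k$. By approximation, it can be used in the renormalized equations for
$\r_\dl$ and $\r$. Since $\r_{0,\dl}\to\r_0$ strongly, we have for a.e.\ $t$
$$\int_\O\big(\ov{L_k(\r)}-L_k(\r)\big)(t)
=-\int_0^t\!\!\int_\O X_k+\int_0^t\!\!\int_\O\big(T_k(\r)-\ov{T_k}\big)\Dv\u.$$
The first term on the right is nonpositive. The function $T_k(\r)-\ov{T_k}$ tends to $0$ in
$L^1$ and is bounded in $L^{\gamma+1}$, so the second term tends to $0$ as $k\to\infty$. It
follows that $\iint(\ov{\r\log\r}-\r\log\r)\le0$. By strict convexity,
\begin{equation}\label{rho}
\r_\dl\to\r\quad\text{in }L^1(\O_T).
\end{equation}

On the vacuum, $p_\t(\r_\dl)\to0$ in measure. So \eqref{tp}, \eqref{theta} and \eqref{rho} give
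\begin{equation}\label{tpconv}
h(\t_\dl)\t_\dl p_\t(\r_\dl)\to h(\ov\t)\,\ov\t\,p_\t(\r)\quad\text{in }L^2(\O_T),
\end{equation}
and the same holds with $h$ replaced by $1$. Together with \eqref{equi} and \eqref{conv},
this proves \eqref{mom} with the pressure $p(\r,\ov\t)$. The energy inequality, with $\ov\t$
in place of $\t$, follows from \eqref{pe}, Fatou's lemma and the convexity of
$|\m|^2/\r$ and $|\H|^2$.

\subsection{Thermal energy inequality}

For $\omega=1/j$, $j\in\mathbb N$, the functions $K_h(\t_\dl)\le Cw_\omega^2$ are bounded in
$L^q(\O_T)$ for some $q>1$, by \eqref{H1} applied with $\omega/2$. Let $K^\omega$ be their weak
limit. As $\omega\to0$, the functions $K^\omega$ increase to a function $K^0$. By \eqref{Kb},
$K^0\in L^1(D\times(0,T))$ for every compact $D\subset\O$, and for $D=\O$ under \eqref{glob}.
Following \cite{F2}, we define the temperature by
$$K(\t)=K^0.$$
By \eqref{theta}, $\t=\ov\t$ on $\{\r>0\}$. So everything proved above for $\ov\t$ in the
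momentum equation and the energy inequality holds for $\t$. The integrability and
regularity stated in Theorem \ref{main} follow from \eqref{tp}, \eqref{H1}, \eqref{key} and
the bound on $K^0$.

It remains to prove \eqref{thermal}. Fix $0\le\varphi\in C_c^\infty(\O\times[0,T))$ and drop the
last term of \eqref{ren}, which is nonpositive. We let $\dl\to0$ and then $\omega\to0$. For
every $\Lambda>0$,
$$\dl\iint h(\t_\dl)\t_\dl^{\alpha'+1}\le C\dl\Lambda^{\alpha'+1}+Ch(\Lambda).$$
So this term tends to $0$ with $\dl$, and so does $K_{\dl,h}(\t_\dl)-K_h(\t_\dl)$ in $L^1$. By
\eqref{prod} and \eqref{theta}, the first two terms of \eqref{ren} tend to
$$\iint\r Q_h(\t)(\varphi_t+\u\cdot\na\varphi).$$
The pressure term converges by \eqref{tpconv}, and the initial term by the choice of
$\t_{0,\dl}$. In all these terms we can then let $\omega\to0$ by dominated convergence.

For the dissipation, consider the symmetric nonnegative bilinear form
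$$\mathfrak q_\dl(X,Y)=\big(\mu(\t_\dl)(X+X^T)+\lambda(\t_\dl)(\tr X)\I\big):Y.$$
Then
$$h(\t_\dl)\Psi_\dl:\na\u_\dl\ge h(\t_\dl)\one_{\mathcal O}
\big(2\mathfrak q_\dl(\na\u_\dl,\na\u)-\mathfrak q_\dl(\na\u,\na\u)\big).$$
If $h$ is replaced by $1$, the right-hand side converges weakly in $L^1$ to
$\one_{\mathcal O}\Psi:\na\u$. The $L^1$ norm of the error made in this replacement is at
most $C\|(1-h(\t_\dl))\na\u\|_{L^2}$. It tends to $0$ as $\omega\to0$, uniformly in $\dl$,
because $\t_\dl$ is bounded in $L^1$. The same argument applies to $|\na\times\H_\dl|^2$ on
all of $\O_T$. This proves \eqref{thermal} and completes the proof of Theorem \ref{main}.\qed

\section{Optimality of the Momentum Estimate}

We prove Theorem \ref{est}\,(ii). A small dense ball will cross the cube many times at high
speed. It is held together by a stress that moves with it, and the reaction is absorbed
by the inertia of a background fluid of density close to $1$. Write $x=(x_1,y)$ with
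$y\in\R^2$. We fix an integer $N\ge50$ and a small $\varepsilon=\varepsilon(N)>0$, and let an
integer $J$ tend to infinity. No constant below depends on $J$.

\subsection{The background fluid}

For $0\le j\le J$, let $\mathcal Q_j$ be the tiling of $(0,1)^2$ by squares of side
$\ell_j=N^{-j}$, and put $h_j=50^{-j}\varepsilon$ and $\ell=\ell_J$. Denote by $y_S$ the center
of a square $S$ and by $\hat S$ its parent. Assign to each $S\in\mathcal Q_j$ a time interval
$I_S$ of length $\ell_j^2$, so that the unit square $S_0$ receives $(0,1)$ and the intervals
of the children of $S$ tile $I_S$. Let $\one_j(y,t)$ be the indicator function of the set
where $|y-y_S|_\infty\le\ell_j$ for the square $S\in\mathcal Q_j$ with $t\in I_S$.

Choose $\vartheta\in C_c^\infty((-2,2)^2)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on
$[-1,1]^2$. For $S\in\mathcal Q_j$ with $j<J$, put
$$\vartheta_S(y)=\vartheta\Big(\frac{y-y_S}{\ell_j}\Big),\qquad
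\Pi_S=h_j\ell_j^{-2}\one_{I_S}(t)\vartheta_S(y).$$
For $S\in\mathcal Q_J$ and $t\in I_S$, let the point $x_S(t)$ move from $(-1,y_S)$ to $(2,y_S)$
with constant velocity $Ue_1$, where $U=3\ell^{-2}$. Put
$$\vartheta_S(y)=c_2\int_\R\eta\Big(z,\frac{y-y_S}\ell\Big)dz,\qquad
\Pi_S=3c_2h_J\ell^{-3}\one_{I_S}(t)\,\eta\Big(\frac{x-x_S(t)}\ell\Big),$$
where $c_2>0$ is chosen so that $\vartheta_S\le1$. In both cases
$\int_0^1\Pi_S\,dt=h_j\vartheta_S$ in $\O$. Define
\begin{equation}\label{Pi}
\Pi=\Pi_{S_0}+\sum_{j=1}^J\sum_{S\in\mathcal Q_j}
\big(\Pi_S-h_j\ell_{j-1}^{-2}\one_{I_{\hat S}}\vartheta_S\big),\qquad
\Pi^\flat=\Pi-\sum_{S\in\mathcal Q_J}\Pi_S.
\end{equation}
For $S\in\mathcal Q_j$ with $j<J$, the functions $\vartheta_{S'}$ of the children of $S$ are
supported in $\{|y-y_S|_\infty\le\ell_j\}$, where $\vartheta_S=1$. Their sum is at most $25$.
Grouping the terms of $\Pi^\flat$ by their time intervals, we get
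\begin{equation}\label{Pil}
\Pi^\flat\ge\frac12\sum_{j<J}h_j\ell_j^{-2}\one_j,\qquad\int_\O\Pi^\flat dx\le C\varepsilon.
\end{equation}

Let $W=\int_0^t\Pi\,dt'$. Each bracket in \eqref{Pi} is supported in $I_{\hat S}$ and has time
integral zero. So it contributes to $W$ only when $t\in I_{\hat S}$, and
$$|\na^kW|\le C_N\Big(\varepsilon+\sum_{j<J}h_j\ell_j^{-k}\one_j\Big),\qquad k=1,2.$$
Put $\m^\flat=-\na W$ and $\r^\flat=1+\int_0^t\Delta W\,dt'$. Then
\begin{equation}\label{back}
\r^\flat_t+\Dv\m^\flat=0,\qquad\m^\flat_t+\na\Pi=0.
\end{equation}
For each $y$ we have $\int_0^1\one_j\,dt\le9\ell_j^2$, so $|\r^\flat-1|\le C_N\varepsilon$. By the
Cauchy--Schwarz inequality and \eqref{Pil}, $|\m^\flat|^2\le C_N\varepsilon(1+\Pi^\flat)$. We fix
$\varepsilon$ so small that
\begin{equation}\label{small}
\tfrac12\le\r^\flat\le2,\qquad|\m^\flat|^2/\r^\flat\le1+\Pi^\flat.
\end{equation}

\subsection{The moving ball}

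Let $0<r\le\ell/4$ and $f=c_3h_J/\ell$, with $c_3>0$ small. Choose a smooth $\zeta\ge0$ with
$\zeta=1$ on $[0,\frac14]$ and $\zeta=0$ on $[\frac12,\infty)$. For $z\in\R^3$, write
$\varrho=|z|$ and $\hat z=z/\varrho$, and set
$${\bf Z}(z)=A\,\hat z\otimes\hat z+A_\perp(\I-\hat z\otimes\hat z),\qquad
A=\frac{f\zeta(\varrho/\ell)}{r^2+\varrho^2},\qquad A_\perp=\frac{(\varrho^2A)'}{2\varrho}.$$
Then $\Dv{\bf Z}=\big(A'+2(A-A_\perp)/\varrho\big)\hat z=0$, and
$$A_\perp=\frac{fr^2\zeta(\varrho/\ell)}{(r^2+\varrho^2)^2}
+\frac{f\varrho\,\zeta'(\varrho/\ell)}{2\ell(r^2+\varrho^2)}.$$
The tensor ${\bf Z}$ is supported in $\ov{B_{\ell/2}}$ and satisfies
$${\bf Z}\ge-Cf\ell^{-2}\I,\qquad{\bf Z}\ge\tfrac14fr^{-2}\I\ \text{ on }B_r,\qquad
\int|{\bf Z}|\le Cf\ell.$$
For $t\in I_S$ with $S\in\mathcal Q_J$, define
$${\bf T}=\Pi_S\I+{\bf Z}(x-x_S(t)),\qquad\r^\sharp=\Lambda\one_{B_r(x_S(t))}.$$
Since $\eta>0$ on $\ov{B_{1/2}}$, we have ${\bf T}\ge0$ if $c_3$ is small. Also
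$\Dv{\bf T}=\na\Pi_S$. We choose $r$ and $\Lambda$ by
\begin{equation}\label{par}
\Lambda r^3=\ell^4,\qquad\Lambda^\gamma=fr^{-2}.
\end{equation}
Then ${\bf T}\ge\frac14(\r^\sharp)^\gamma\I$ and $\int\r^\sharp U^2dx\le C$. Write
$h_J=\varepsilon\ell^\epsilon$, where $\epsilon=\log50/\log N\le1$. Solving \eqref{par}, we find
\begin{equation}\label{sol}
r\sim\ell^{\frac{4\gamma+1-\epsilon}{3\gamma-2}},\qquad
\Lambda\sim r^{-\frac{11-3\epsilon}{4\gamma+1-\epsilon}}.
\end{equation}
In particular, $r\le\ell/4$ for large $J$.

Finally, set
\begin{gather*}
\r=\r^\flat+\r^\sharp,\qquad\r\u=\m^\flat+\r^\sharp Ue_1,\\
\bR=(2+\Pi^\flat)\I+{\bf T}+\r^\sharp U^2e_1\otimes e_1-\r\u\otimes\u.
\end{gather*}
The ball moves freely, and it lies outside $\O$ at the endpoints of each $I_S$. Together with
\eqref{back}, this shows that \eqref{S1} holds with $\Psi=0$ and ${\bf f}=0$. By convexity,
$$\r\u\otimes\u\le\frac{\m^\flat\otimes\m^\flat}{\r^\flat}+\r^\sharp U^2e_1\otimes e_1.$$
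So \eqref{small} gives $\bR\ge\I+{\bf T}\ge c\r^\gamma\I$. The remaining bounds in \eqref{S2}
follow from \eqref{Pil}, \eqref{small} and \eqref{par}, with $C_0$ independent of $J$.

Take $\chi=1$ on $[\frac14,\frac34]^3$. For large $J$, the ball lies in this cube during a fixed
fraction of the time. On the ball, $\r|\u|\ge\Lambda U/2$, because $|\m^\flat|\le C/\ell$. Hence
$$\|\eta_r*(\chi\r|\u|)\|_{L^2(\R^3\times(0,1))}^2\ge c\Lambda^2U^2r^3=9c\Lambda.$$
As $N\to\infty$, the exponent $(11-3\epsilon)/(4\gamma+1-\epsilon)$ in \eqref{sol} tends to
$2s_\gamma$. Given $s<s_\gamma$, fix $N$ so that it exceeds $2s$. Letting $J\to\infty$ then
contradicts \eqref{star}. This completes the proof of Theorem \ref{est}.\qed

\end{document}
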